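\documentclass[12pt]{article}
\usepackage[a4paper,text={17cm,24cm},centering]{geometry}
\usepackage{amsmath,amssymb,fancybox}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathsf E}
\def\rd{{\rm d}}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\uh{\widehat u}
\def\vh{\widehat v}
\def\cL{\mathcal L}
\def\Tr{{\rm Tr}\,}
\def\sech{{\rm sech}}
\def\qed{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Orbital and asymptotic stability of\\[1mm]
oscillatory solitary waves of the Kawahara equation}
\vspace{.7cm}

\setlength{\fboxsep}{10pt}
\doublebox{\parbox{15cm}{{\bf Abstract.} {\small
Solitary waves of the Kawahara equation are homoclinic orbits of
$u''''+Pu''+u=u^2$. They exist for $P<2$ and have oscillatory tails for $P>-2$.
It is proved that the wave of least action satisfies
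\[
\frac{dI}{dc}>0\qquad\mbox{for every}\quad P\le1\,,
\]
where $I$ is its momentum and $c$ its speed, and that it is orbitally stable in the
energy space. When the third and fifth order dispersion terms cooperate, this covers
every speed. For all but finitely many $P\le 1$ the only zero of the Evans function
in the closed right half-plane is the double zero at the origin, and the wave is
asymptotically stable in the energy space. No small parameter or numerical
approximation of the wave is used. A spectral gap is obtained from a trace formula and
exact moment identities, and eigenvalues on the imaginary axis are excluded by
a positivity argument and analytic continuation. The range $1<P<2$ is not covered.}}}
\end{center}

\section{Introduction}

Stability theories for solitary waves of Hamiltonian PDEs are conditional. The
theory of \textsc{Grillakis, Shatah \& Strauss}~\cite{gss} (hereafter GSS) gives
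orbital stability when the second variation has one negative eigenvalue and a simple
kernel, and $dI/dc>0$. \textsc{Pego \& Weinstein}~\cite{pw92} found the same derivative
in the Evans function $D(\lambda)$. In \cite{pw94} they showed, for generalized KdV
equations, that asymptotic stability follows when $D$ has no zeros in
${\rm Re}\,\lambda\ge0$ except a double zero at the origin.

\textsc{Burchell \& Bridges}~\cite{bb} brought the geometry of the homoclinic orbit
into this picture, with the formula
\begin{equation}\label{bb}
D''(0)=\chi\,\Pi\,\frac{dI}{dc}\,.
\end{equation}
Here $\Pi$ measures transversality and $\chi$ comes from the tails. They point out two
limitations. The formula can detect instability but cannot establish stability, and
its proof excludes oscillatory solitary waves. For such waves there is a further
obstacle: the profile is usually not known in closed form and changes sign, so that
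even the sign of $dI/dc$ is out of reach of the usual arguments.

The aim of this paper is to prove stability, orbital and asymptotic, for the
standard example of oscillatory solitary waves. It is the equation of
\textsc{Kawahara}~\cite{kaw},
\begin{equation}\label{kaw}
U_t+(U^2)_x+bU_{xxx}-aU_{xxxxx}=0\,,\qquad a>0\,,\quad b\in\R\,,
\end{equation}
which models capillary-gravity waves with Bond number near $\frac13$. A solitary wave
$U=u(\xi)$, with $\xi=x-ct$ and $c>0$, satisfies
\begin{equation}\label{ode}
au''''-bu''+cu=u^2\,,
\end{equation}
and its momentum is $I=\frac12\int u^2\,\rd\xi$. Up to scaling the only parameter is
\[
P=-\frac{b}{\sqrt{ac}}\,.
\]
For $P\le-2$ the spatial eigenvalues are real, and the homoclinic orbit is unique and
transverse (\textsc{Amick \& Toland}~\cite{at}, \textsc{Buffoni, Champneys \&
Toland}~\cite{bct}). For $|P|<2$ they form a complex quartet, and multi-pulse orbits
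appear. We study the \emph{ground state}, the nonzero solution of least action.

\textsc{Albert}~\cite{albert} proved orbital stability of the explicit $\sech^4$ wave
at $P=-\frac{13}6$, by total positivity in Fourier space (see also
\textsc{Albert \& Levandosky}~\cite{al}). \textsc{Kabakouala \& Molinet}~\cite{km}
treated a neighbourhood of that wave and the KdV limit $P\to-\infty$.
\textsc{Cadiot, Lessard \& Nave}~\cite{cln} gave a computer-assisted proof at a
particular parameter value. Variational methods give stability of sets of minimizers
\cite{is,lev}; for ground states with $b\ne0$ this requires convexity of the action in $c$,
which has been checked numerically. For the nonlinearity $|u|^{p-1}u$,
\textsc{Posukhovskyi \& Stefanov}~\cite{ps} obtain the non-strict form of the slope
condition for minimizers at fixed momentum, and assume strictness.
The Evans function was computed by \textsc{Bridges, Derks \& Gottwald}~\cite{bdg}.
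We know of no earlier proof of asymptotic stability for (\ref{kaw}).

The results here hold for $P\le1$. This means \emph{every} speed $c>0$ when $b\ge0$,
and every speed $c\ge b^2/a$ when $b<0$. Firstly,
\begin{equation}\label{main}
\frac{dI}{dc}\ \ge\ \frac{1}{25\,c^2}\int_\R u^3\,\rd\xi\ >\ 0\,,
\end{equation}
and the ground state is orbitally stable in $H^2(\R)$ (Theorem 4.1 and Corollary 4.2).
Secondly, outside a finite set of values of $P$, the Evans function has no zero in
${\rm Re}\,\lambda\ge0$ other than the double zero at the origin (Theorem 5.3).
The value $P=-\frac{13}6$ is not in this set. Thirdly, outside the same set the wave is
asymptotically stable under all small perturbations in $H^2(\R)$ (Theorem 6.1).

There are two main new steps. The first concerns the Birman--Schwinger operator $K$ of
the second variation. Two of its eigenvalues, $1$ and $\frac12$, are known exactly,
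and we prove that
\[
\Tr K^2<1.4756\,.
\]
This keeps all the other eigenvalues a definite distance below $\frac12$, which is
enough for (\ref{main}). The second step rewrites the eigenvalue problem on the
imaginary axis as a fixed point equation for a Markov kernel, whenever $\uh$ is
log-concave. Albert used log-concavity to control the second variation; here it
excludes embedded eigenvalues of the linearized flow. The continuation in a parameter
is modelled on \cite{pw94}, and the nonlinear argument follows \cite{pw94} and
\textsc{Mizumachi}~\cite{miz}. The formula (\ref{bb}) is not used.

The plan of the paper is as follows. Section \ref{sec-waves} collects preliminary
facts about the ground state. The trace is estimated in Section \ref{sec-gap}, and
(\ref{main}) is proved in Section \ref{sec-slope}. Section \ref{sec-evans} locates the
zeros of the Evans function, and Section \ref{sec-asymp} treats the nonlinear problem.
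What remains open is stated in Section \ref{sec-cr}.

\section{The ground state and its linearization}\label{sec-waves}

Scale $U$, $x$ and $t$ so that
\begin{equation}\label{scale}
c=1\,,\qquad a=\sigma^2\,,\qquad b=1-2\sigma\,,\qquad \sigma=\frac1{2-P}\,.
\end{equation}
Then $P\le1$ corresponds to $0<\sigma\le1$. The KdV endpoint $\sigma=0$, where
$u=\frac32\sech^2(\xi/2)$, is included until Section \ref{sec-asymp}.
Equation (\ref{ode}) is $Au=u^2$, where $A$ has the symbol
\[
m(k)=ak^4+bk^2+1=(1-\sigma k^2)^2+k^2\ \ge\ \max\{\tfrac34,k^2\}\,.
\]
We write $\vh(k)=\int\re^{-\ri k\xi}v\,\rd\xi$, and $\langle\cdot,\cdot\rangle$ is the
$L^2$ pairing. Let $\mathbb X$ be the real space $H^2$ (or $H^1$ if $\sigma=0$) with the
inner product $\langle A\cdot,\cdot\rangle$. The ground states are the minimizers for
\begin{equation}\label{N}
N=\min\Big\{\langle Av,v\rangle^3\Big/\Big(\int v^3\Big)^2\ :\ v\in\mathbb X\,,\ \int v^3>0\Big\}\,,
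\end{equation}
normalized to solve $Au=u^2$. They exist by concentration-compactness \cite{lev}, and they
satisfy $\langle Au,u\rangle=\int u^3=N$. The spatial eigenvalues are $\pm r$ with
$\sigma r^2+r+1=0$, so their real parts have modulus at least $\frac12$. Every solution in
$\mathbb X$ is therefore $O(\re^{-|\xi|/3})$, with all its derivatives.

Call a nonzero solution \emph{positive definite} if $\uh\ge0$. Replacing $\vh$ by
$|\vh|$ preserves $\langle Av,v\rangle$ and does not decrease $\int v^3$
(cf.\ \textsc{Bugiera, Lenzmann \& Sok}~\cite{bls}), so there is a positive definite
ground state. Any positive definite solution is even, with $u(0)=\max|u|$ and
$u''(0)<0$. Moreover
\begin{equation}\label{conv}
2\pi\,m\,\uh=\uh*\uh\,.
\end{equation}
Hence the open symmetric set $\{\uh>0\}$ is closed under addition, and so it is all of $\R$.

Let $\E$ denote expectation for the probability measure
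\[
\frac{1}{4\pi^2\int u^3}\ \uh(k_1)\uh(k_2)\uh(k_3)\,\rd k_1\rd k_2
\qquad\mbox{on the plane}\quad k_1+k_2+k_3=0\,.
\]
By (\ref{conv}) each $k_j$ has the density $m\uh^2/(2\pi\int u^3)$, and functions of a single
variable $k$ are averaged against this density. The second variation is
\[
L=A-2u\,,\qquad Q(v)=\langle Lv,v\rangle\,,\qquad\mbox{with}\quad Lu'=0\,,\quad Lu=-u^2\,.
\]

\head{Lemma 2.1.} {\it Let $u$ be a positive definite solution. Then $Q\ge0$ on odd
functions, with equality only for multiples of $u'$. If $\sigma>0$, then $Q(v)>0$ for every
even $v\ne0$ with $v(0)=0$.}

\head{Proof.} For odd $v$ write $\vh=\ri\phi\uh$, with $\phi$ real and odd. Then
\[
Q(v)=\Big(\int u^3\Big)\,\E\big[\phi(k_1)^2+2\phi(k_1)\phi(k_2)\big]
=\frac13\Big(\int u^3\Big)\,\E\Big[\big(\phi(k_1)+\phi(k_2)+\phi(k_3)\big)^2\Big]\,.
\]
If this vanishes then $Lv=0$, so $\phi$ is continuous and additive, hence linear.

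Now let $\sigma>0$, and let $v$ be even with $v(0)=0$. Since also $v'(0)=0$, the odd
function ${\rm sign}(\xi)v$ is in $H^2$ and has the same value of $Q$. It is not a nonzero
multiple of $u'$, because $u''(0)\neq0$. \qed

Let $\mathbb Y$ be the space of even continuous functions with finite norm
$\sup\re^{|\xi|/3}|v(\xi)|$.

\head{Proposition 2.2.} {\it For $0\le\sigma\le1$ there is exactly one positive definite
solution $u$. The ground states are its translates, and
${\rm Ker}\,L={\rm span}\{u'\}$. The map $\sigma\mapsto u\in\mathbb Y$ is continuous on
$[0,1]$ and analytic on $(0,1]$.}

\head{Proof.} The first three claims are classical for $\sigma=0$, so let $\sigma>0$.
Given two positive definite solutions, put $t=u_1(0)/u_2(0)$ and $v=u_1-tu_2$. Since
\[
M:=\langle Au_1,u_2\rangle=\int u_1^2u_2=\int u_1u_2^2>0\,,
\]
expanding the two second variations gives $Q_1(v)+Q_2(v)=-2M(1-t)^2\le0$. By Lemma 2.1,
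$v=0$ and $t=1$.

If $v$ is any ground state, then $|\vh|=\uh$, and the continuous phase $\theta=\vh/\uh$
satisfies $\theta(k_1)\theta(k_2)\theta(k_3)=1$ on the plane. So $\theta$ is a character
and $v$ is a translate of $u$. If $v\in{\rm Ker}\,L$ is even and $t=v(0)/u(0)$, then
$Q(v-tu)=-t^2N$. Lemma 2.1 gives $v=tu$ and $t=0$. The same lemma gives the odd part of the kernel.

Let $\sigma_n\to\sigma$ in $[0,1]$. By (\ref{N}), $\limsup N_n\le N$. Also
$u_n(0)\ge N_n/\int u_n^2\ge\frac34$. Every weak $H^1$ limit of $u_n$ is thus a positive
definite solution, and equals $u$. Hence $\sqrt{m_n}\,\uh_n\to\sqrt m\,\uh$ weakly in $L^2$,
and strongly by the bound on $N_n$. So $u_n\to u$ in $H^1$.

Finally write the equation as $u=G*u^2$, with $\widehat G=1/m$. The function
$1/m(\cdot\pm\frac25\ri)\in L^2$ is continuous in $\sigma\in[0,1]$ and analytic for
$\sigma>0$. The same therefore holds for $G\in L^1(\re^{|\xi|/3}\rd\xi)$. The map
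$v\mapsto v-2G*(uv)$ is an injective compact perturbation of the identity, both on
$\mathbb Y$ and on the even functions in $H^1$. The implicit function theorem gives the same
local branch in both spaces, and by continuity in $H^1$ it is the branch of ground states. \qed

From now on $u$ is this solution. The same use of the implicit function theorem, with $a$
and $b$ fixed, gives a smooth family $u_c\in\mathbb Y$ for $c$ near $1$, and
\begin{equation}\label{uc}
L\,\partial_cu=-u\,,\qquad \frac{dI}{dc}=-\langle L^{-1}u,u\rangle\,,
\end{equation}
with $L$ inverted on even functions.

\section{A spectral gap from a trace formula}\label{sec-gap}

Lemma 2.1 gives no bound on $L^{-1}$, and the sign in (\ref{uc}) depends on such a bound.
In this section one is obtained from integral identities alone.

\subsection{Moment identities}

Put $s=k^2$ and
\[
X=\frac{as^2}m\,,\qquad Y=\frac{bs}m\,,\qquad Z=\frac1m\,,\qquad W=4X+2Y\,,
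\]
so that $X+Y+Z=1$. A bar denotes the expectation $\E$.

\head{Proposition 3.1.} {\it The ground state satisfies}
\begin{equation}\label{id1}
\overline W=\tfrac13\,,\qquad \overline Y=\tfrac16-2\overline X\,,\qquad
\overline Z=\tfrac56+\overline X\,,
\end{equation}
\begin{equation}\label{id2}
\E\big[13as^2+7bs\big]=2\,,\qquad \E[s^2]\ge\tfrac32\,\E[s]^2\,.
\end{equation}

\noindent{\bf Proof.} The spatial Hamiltonian vanishes on the homoclinic orbit,
\begin{equation}\label{ham}
a\big(u'u'''-\tfrac12u''^2\big)-\tfrac12bu'^2+\tfrac12u^2-\tfrac13u^3=0\,.
\end{equation}
Integration gives $-3\overline X-\overline Y+\overline Z=\frac23$, and (\ref{id1}) follows.
Multiplying (\ref{ham}) by $u$ and integrating gives
\[
\tfrac32a\int uu''^2+\tfrac12b\int uu'^2=\tfrac12N-\tfrac13\int u^4\,.
\]
On the plane $\sum k_j=0$ we have
\[
\sum k_j^2=-2\sum_{i<j}k_ik_j\,,\qquad
\sum k_j^4=2\sum_{i<j}k_i^2k_j^2=\tfrac12\Big(\sum k_j^2\Big)^2 .
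\]
Hence $\int uu'^2=\frac12N\E[s]$ and $\int uu''^2=\frac12N\E[s^2]$. Also
$\int u^4=\int(Au)^2=N\E[m]$. Substitution gives the identity in (\ref{id2}). The inequality
is Jensen's inequality for $\sum k_j^2$. \qed

\subsection{The trace}

Write $L=A(1-2K)$, where $Kv=A^{-1}(uv)$. The operator $K$ is self-adjoint on
$\mathbb X$, preserves parity, and satisfies
\begin{equation}\label{known}
Ku=u\,,\qquad Ku'=\tfrac12u'\,.
\end{equation}
It is Hilbert--Schmidt, with
\begin{equation}\label{trace}
\Tr K^2=\frac1{4\pi^2}\iint\frac{\uh(k-l)^2}{m(k)m(l)}\,\rd k\,\rd l
=N\,\E\Big[\frac\Gamma m\Big]\,,\qquad \Gamma=\frac1{2\pi}\,\frac1m*\frac1m\,.
\end{equation}
A residue calculation gives
\begin{equation}\label{Gamma}
\Gamma=\frac{4(1+\sigma)+\sigma^2s}{(1+\sigma^2s)(16+4bs+\sigma^2s^2)}\,,\qquad
\Gamma(0)=\frac{1+\sigma}4\,.
\end{equation}
The factor $N$ in (\ref{trace}) is bounded above by any trial function in (\ref{N}).
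The expectation is controlled by Proposition 3.1.

\head{Theorem 3.2.} {\it For $0\le\sigma\le1$ we have $\Tr K^2<1.4756$. Consequently}
\begin{equation}\label{gap}
Q(v)\ge\tfrac1{20}\langle Av,v\rangle\qquad\mbox{\it for all even $v$ with }\langle Av,u\rangle=0\,.
\end{equation}

\noindent{\bf Proof.} Since $1.4756<1+\frac14+(\frac{19}{40})^2$, the trace bound and
(\ref{known}) put all remaining eigenvalues of $K$ below $\frac{19}{40}$. This gives
(\ref{gap}). The trace is estimated in two cases. Both use the trial function
$\re^{-\tau\xi^2}$, for which (\ref{N}) gives
\begin{equation}\label{gauss}
N\le\tfrac32\sqrt{\frac{\pi}{2\tau}}\,\big(1+b\tau+3a\tau^2\big)^3\,.
\end{equation}

\noindent{\it Case 1: $0\le\sigma\le\frac12$, so that $b\ge0$.} We have
$\Gamma\le\Gamma(0)/(1+s/6)$, because
\begin{multline*}
(1+\sigma^2s)\Big(1+\frac{bs}4+\frac{\sigma^2s^2}{16}\Big)
-\Big(1+\frac s6\Big)\Big(1+\frac{\sigma^2s}4\Big)\\
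=\tfrac34\big(\sigma-\tfrac13\big)^2s+\sigma^2\Big(\frac1{48}+\frac b4\Big)s^2
+\frac{\sigma^4s^3}{16}\ \ge\ 0\,.
\end{multline*}
Thus $\Gamma/m\le\Gamma(0)(Z-W/h)$, where $h=(4as+2b)(6+s)$. The inequality
$2\sigma s\le1+as^2$ gives
\[
h\le12(1-\sigma)+(4+12\sigma)(m-1)\,.
\]
Since $\overline Y\geq0$, (\ref{id1}) gives $\overline X\le\frac1{12}$. Then
$W\le\frac4{13}(13X+7Y)$ and Proposition 3.1 give
\[
\E[W(m-1)]\le\tfrac4{13}\big(2-13\overline X-7\overline Y\big)
=\tfrac4{13}\big(\tfrac56+\overline X\big)\le\tfrac13\,.
\]
Therefore $\E[Wh]\le\frac{16}3$. By Cauchy--Schwarz,
$\E[W/h]\ge\overline W^2/\E[Wh]\ge\frac1{48}$, and so
\begin{equation}\label{c1}
\Tr K^2\le\Gamma(0)\,N\,\big(\tfrac{13}{16}+\overline X\big)\,.
\end{equation}

Next, (\ref{id2}) gives $\frac{39}2\sigma^2\E[s]^2+7b\,\E[s]\le2$. This forces
$\E[s]<\frac23$, since $\frac{26}3\sigma^2+\frac{14}3(1-2\sigma)\ge\frac{13}6$ on
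$[0,\frac12]$. As $m\ge s$, we have $X\le\sigma^2s$. Hence
\begin{equation}\label{Xbar}
\overline X\le\min\big\{\tfrac23\sigma^2,\tfrac1{12}\big\}\,.
\end{equation}
Taking $\tau=(1+\sigma)^2/5$ in (\ref{gauss}) gives
\[
\Gamma(0)N\le\tfrac38\sqrt{\tfrac{5\pi}2}\,\big(\tfrac65-\rho\big)^3\,,\qquad
\rho=\frac{\sigma^2}{25}\big[15+10\sigma-3(1+\sigma)^4\big]\,.
\]
The square bracket is positive, concave and decreasing on $[0,\frac12]$, and it equals
$8.46\ldots>\frac{25}3$ at $\sigma=1/\sqrt8$. So $\rho\ge\sigma^2/3$ for
$\sigma\le1/\sqrt8$. On $[1/\sqrt8,\frac12]$ the function $\rho$ is log-concave and exceeds
$\frac1{24}$ at both ends, as $\rho(\frac12)=0.048125$. By (\ref{Xbar}),
$\rho\ge\overline X/2$ throughout, and (\ref{c1}) becomes
\[
\Tr K^2\le\tfrac38\sqrt{\tfrac{5\pi}2}\,
\big(\tfrac65-\tfrac12\overline X\big)^3\big(\tfrac{13}{16}+\overline X\big)\,.
\]
The logarithmic derivative of the right-hand side in $\overline X$ is at most
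$\frac{16}{13}-\frac54<0$. Its value at $\overline X=0$ is $1.47551\ldots$, as required.

\medskip
\noindent{\it Case 2: $0\le P\le1$.} Rescale $\xi$ so that $a=1$ and $b=-P$. This does not
affect $\Tr K^2$, and Proposition 3.1, (\ref{trace}) and (\ref{gauss}) remain valid.
Formula (\ref{Gamma}) becomes
\[
\Gamma(0)=\frac{3-P}{4(2-P)^{3/2}}\,,\qquad
\frac{\Gamma}{\Gamma(0)}=\Big(1+\frac s{12-4P}\Big)\Big/
\Big(\big(1+\tfrac s4\big)^2+\frac{s(s-2P)^2}{16(2-P)}\Big)\,.
\]
Since $(1+\frac s4)^2\ge(1+\frac s8)(1+\frac{3s}8)$, it follows that
\[
\frac\Gamma{\Gamma(0)}\le\frac1{1+3s/8}\le1-0.36\,s+0.09\,s^2\,.
\]
The last step uses $(1+\frac38s)(1-0.36s+0.09s^2)=1+0.015\,s(1-\frac32s)^2$.

Let $M_j=\E[s^jZ]/\overline Z$. Then (\ref{id1}) reads
\[
11M_2=1+5PM_1\,,\qquad 1/\overline Z=\tfrac{12}{11}\big(1-\tfrac12PM_1\big)\,,
\]
and $M_1^2\le M_2$ gives $0\le M_1\le0.61$. Therefore
\begin{equation}\label{c2}
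\Tr K^2\le\tfrac{11}{12}\Gamma(0)N\,\frac{1.0082-0.319M_1}{1-\frac12PM_1}
\le\tfrac{11}{12}\Gamma(0)N\max\Big\{1.01,\frac{0.814}{1-0.305P}\Big\}\,,
\end{equation}
because the quotient is monotone in $M_1$.

For $P\le\frac12$ use (\ref{gauss}) with $\tau=\frac15$. For $P\ge\frac12$ use
$v=(1-\xi^2/8)\re^{-\xi^2/8}$, for which
\[
\int v^2=\tfrac{11}8\sqrt\pi\,,\quad\int v'^2=\tfrac{31}{64}\sqrt\pi\,,\quad
\int v''^2=\tfrac{177}{512}\sqrt\pi\,,\quad\int v^3=\tfrac{49}{36}\sqrt{\tfrac{2\pi}3}\,.
\]
The resulting bounds, with the last column rounded up, are
\[
\begin{array}{c|c|c}
\mbox{interval}&\mbox{bound for }N&\mbox{(\ref{c2}) at the two ends}\\ \hline
\rule{0pt}{18pt}0\le P\le\frac12&\frac32\sqrt{\frac{5\pi}2}\,\big(\frac{28-5P}{25}\big)^3&1.450\,,\quad1.406\\[2mm]
\frac12\le P\le1&\frac32\sqrt\pi\,\big(\frac{36}{49}\big)^2\big(\frac{881-248P}{512}\big)^3&1.461\,,\quad1.456
\end{array}
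\]
It suffices to check the ends, because each bound is log-convex in $P$. Indeed the maximum
in (\ref{c2}) is log-convex. The remaining factor is a multiple of
$(3-P)(P_1-P)^3(2-P)^{-3/2}$ with $P_1>\frac72$, and the second derivative of its logarithm is at least
$(2-P)^{-2}(\frac32-\frac49-\frac{48}{49})>0$. \qed

\head{Remark.} For the KdV soliton the eigenvalues of $K$ are $6/(n(n+1))$, $n\ge2$, and
$\Tr K^2=1.435\ldots$. There the estimate is within three per cent of the true value.

\section{The derivative of the momentum}\label{sec-slope}

The gap (\ref{gap}) is small, so it is applied only to the part of $\partial_cu$ that is not
accounted for by a change of amplitude and a dilation.

\head{Theorem 4.1.} {\it For $0\le\sigma\le1$ the ground state satisfies $dI/dc\ge N/25$.
In the original variables this is (\ref{main}).}

\head{Proof.} For a bounded even function $\phi(k)$ let $u_\phi$ have Fourier transform
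$\phi\uh$. In $\mathbb X$ it splits orthogonally as
$\overline\phi\,u+u_{\phi-\overline\phi}$, and the second term has squared norm
$N\,{\rm Var}\,\phi$. Since $(1-2K)u=-u$, Theorem 3.2 gives
\begin{equation}\label{R}
\frac1N\langle L^{-1}Au_\phi,Au_\psi\rangle=R(\phi,\psi)-\overline\phi\,\overline\psi\,,
\qquad 0\le R(\phi,\phi)\le20\,{\rm Var}\,\phi\,,
\end{equation}
with $R$ symmetric and bilinear. Now $Au_Z=u$, so by (\ref{uc})
\[
\frac1N\frac{dI}{dc}=\overline Z^2-R(Z,Z)\,.
\]
Dilation gives $L(\xi u')=4au''''-2bu''=Au_W$, and integration by parts gives
\[
\langle\xi u',u\rangle=-\tfrac12N\overline Z\,,\qquad
\langle\xi u',Au_W\rangle=N(6\overline X+\overline Y)\,.
\]
By (\ref{id1}) and (\ref{R}), $R(W,Z)=-\frac16\overline Z$ and
$R(W,W)=\frac5{18}+4\overline X$. Expanding $R(Z+tW,Z+tW)$ shows that, for every real $t$,
\begin{equation}\label{slope}
\frac1N\frac{dI}{dc}\ \ge\ \overline Z^2-\tfrac13t\overline Z
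+t^2\big(\tfrac5{18}+4\overline X\big)-20\,{\rm Var}(Z+tW)\,.
\end{equation}

If $b\ge0$ take $t=\frac13$, so that $Z+tW=1+\frac13(X-Y)$. Here $(X-Y)^2\le X+Y$,
$\overline X+\overline Y\le\frac16$ and $\overline Z\ge\frac56$. The right-hand side of
(\ref{slope}) is at least $\frac56\cdot\frac{13}{18}-\frac{20}{54}=\frac{25}{108}$.

If $b\le0$ take $t=\frac14$, so that $Z+tW=1-\frac12Y$. Since $|b|\le1$ and $m\ge s$, we have
$0\le-Y\le1$. With $\eta=-\overline Y$, this gives ${\rm Var}\,Y\le\eta(1-\eta)$. Also
$\overline X=\frac1{12}+\frac\eta2$ and $\overline Z=\frac{11}{12}+\frac\eta2$.
The right-hand side of (\ref{slope}) is at least
\[
\tfrac{77}{96}+\eta+\tfrac14\eta^2-5\eta(1-\eta)\ \ge\ \tfrac{77}{96}-\tfrac{16}{21}\ >\ \tfrac1{25}\,.
\]
This completes the proof. \qed

Equation (\ref{kaw}) is globally well posed in $H^2(\R)$, with conservation of energy and
momentum (\textsc{Cui \& Tao}~\cite{ct}). By Lemma 2.1 and Theorem 3.2, $L$ has one simple
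negative eigenvalue, its kernel is spanned by $u'$, and the rest of its spectrum is positive
and bounded away from zero. Under these conditions it is shown in \S3 of GSS \cite{gss} that
$dI/dc>0$ implies
\begin{equation}\label{coer}
Q(v)>0\qquad\mbox{whenever}\quad\langle v,u\rangle=0\,,\quad v\notin{\rm span}\{u'\}\,,
\end{equation}
and also orbital stability.

\head{Corollary 4.2.} {\it For every $P\le1$ the ground state is orbitally stable. That is, for each
$\varepsilon>0$ there is $\delta>0$ such that $\|U(\cdot,0)-u\|_{H^2}<\delta$ implies
$\inf_{y}\|U(\cdot+y,t)-u\|_{H^2}<\varepsilon$ for all $t$.}

\section{Zeros of the Evans function}\label{sec-evans}

In the moving frame the linearized equation is $v_t=\cL v$, with $\cL=\partial_\xi L$.
As in \cite{pw94} it is studied in the weighted space $L^2_\alpha$, with norm
$\|v\|_\alpha=\|\re^{\alpha\xi}v\|_{L^2}$. Fix $\alpha=\frac1{10}$ and let $\Omega(k)=km(k)$.
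With $t=\sigma k^2\le k^2$,
\begin{equation}\label{group}
\Omega'(k)=5t^2-6t+1+3k^2\ \ge\ 5t^2-4t+1+k^2\ \ge\ \tfrac15+k^2\,.
\end{equation}
So all linear waves fall behind the solitary wave. For $0<\epsilon\le\alpha$ it follows that
\begin{equation}\label{damp}
{\rm Im}\,\Omega(k+\ri\epsilon)=\epsilon\big[\Omega'(k)-\epsilon^2(10ak^2+b)+a\epsilon^4\big]
\ \ge\ \frac\epsilon6(1+k^2)\,.
\end{equation}
On $L^2_\alpha$ the operator $\cL_0=\partial_\xi A$ has the symbol $\ri\Omega(k+\ri\alpha)$, and
its spectrum lies in ${\rm Re}\,\lambda\le-\frac1{60}$. We use the Evans function in the form
of a regularized Fredholm determinant,
\[
D(\lambda,\sigma)={\det}_2\big(1-2(\cL_0-\lambda)^{-1}\partial_\xi\,u\big)\,,
\qquad{\rm Re}\,\lambda>-\tfrac1{120}\,,
\]
where $u$ acts by multiplication. Its zeros are the eigenvalues of $\cL$ in $L^2_\alpha$, and
their orders are the algebraic multiplicities (see \cite{ls}).

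By (\ref{damp}) the symbol of $(\cL_0-\lambda)^{-1}\partial_\xi$ is bounded by
$C(1+k^2)^{-1/2}$, uniformly in $\lambda$ and $\sigma$. So the operator in the determinant is
Hilbert--Schmidt. Dominated convergence and Proposition 2.2 show that $D$ is jointly
continuous for $0\le\sigma\le1$, and that $D\to1$ as $|\lambda|\to\infty$, uniformly in
$\sigma$. It is analytic in $\lambda$, and jointly analytic for $\sigma>0$.

If $\cL v=\lambda v$ in $L^2_\alpha$, then $g=\widehat{uv}$ is analytic in a neighbourhood of
the strip $0\le{\rm Im}\,\zeta\le\alpha$. On ${\rm Im}\,\zeta=\alpha$,
\begin{equation}\label{vhat}
\vh(\zeta)=\frac{2\zeta\,g(\zeta)}{\Omega(\zeta)+\ri\lambda}\,.
\end{equation}
Also $\lambda\int uv=-\int v\,Lu'=0$, so $g(0)=0$ when $\lambda\ne0$.

\subsection{The origin and the open half-plane}

\head{Proposition 5.1.} {\it For $0\le\sigma\le1$, $D$ has a zero of order exactly two at
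$\lambda=0$, and no zeros with ${\rm Re}\,\lambda>0$.}

\head{Proof.} If $\cL v=0$ in $L^2_\alpha$ then $Lv=0$. So $v=2G*(uv)\in L^2$, and $v$ is a
multiple of $u'$. Next, $\cL\,\partial_cu=-u'$. The Jordan chain stops there, because the
range of $\cL$ is orthogonal to $u$ and $\langle\partial_cu,u\rangle=dI/dc\ne0$.

Suppose ${\rm Re}\,\lambda>0$. By (\ref{damp}) the denominator in (\ref{vhat}) does not vanish
on the closed strip. By the Paley--Wiener theorem $v\in L^2$, and then $v$ lies in every Sobolev
space. The number $\lambda\int v\,L\bar v=\int(Lv)'L\bar v$ is imaginary, and
$\int v\,L\bar v$ is real, so $Q({\rm Re}\,v)+Q({\rm Im}\,v)=0$. As $\int uv=0$,
(\ref{coer}) makes $v$ a multiple of $u'$. Hence $v=0$. \qed

\subsection{The imaginary axis}

The second variation does not exclude imaginary eigenvalues, since they may have positive
energy. A different kind of positivity is needed.

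\head{Theorem 5.2.} {\it If $\log\uh$ is strictly concave, then $D$ has no zeros on
$\ri\R\setminus\{0\}$.}

\head{Proof.} Let $\cL v=\ri\tau v$, with $v\ne0$ and $\tau\ne0$ real. By (\ref{group}) there is a
unique real $k_0\ne0$ with $\Omega(k_0)=\tau$. By (\ref{damp}), formula (\ref{vhat}) holds on
every line ${\rm Im}\,\zeta=\epsilon\in(0,\alpha]$, and
\[
2\pi\int u\,\re^{\epsilon\xi}|v|^2\,\rd\xi=\int\vh(k+\ri\epsilon)\,\overline{g(k)}\,\rd k\,.
\]
The left-hand side is real. As $\epsilon\to0$ the imaginary part of the right-hand side tends to
$-2\pi k_0|g(k_0)|^2/\Omega'(k_0)$. Hence
\begin{equation}\label{norad}
g(k_0)=0\,,
\end{equation}
and $v\in L^2$.

Put $f(k)=g(k)/k$. This is bounded, continuous and not identically zero, and
$\vh(l)=2l^2f(l)/(\Omega(l)-\tau)$. We have $2\pi g=\uh*\vh$. Since
$\int\uh\,\vh=2\pi g(0)=0$, any multiple of $\uh(l)$ may be subtracted from the kernel
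$\uh(k-l)$. Choose the multiple that cancels the pole at $l=k_0$. Then, for every $k\ne0$,
\begin{equation}\label{markov}
f(k)=\int T(k,l)f(l)\,\rd l\,,\qquad
T(k,l)=\frac{l^2\,\uh(l)}{\pi k\,(\Omega(l)-\tau)}
\left[\frac{\uh(l-k)}{\uh(l)}-\frac{\uh(k_0-k)}{\uh(k_0)}\right].
\end{equation}
By strict log-concavity the square bracket has the sign of $k(l-k_0)$. So $T(k,l)>0$
whenever $k\ne0$ and $l\ne0,k_0$. By symmetry and (\ref{conv}),
\[
\int k\,\uh(k)\uh(l-k)\,\rd k=\tfrac12l\,(\uh*\uh)(l)=\pi\,\Omega(l)\uh(l)\,,
\]
and therefore
\[
\int k^2\uh(k)\,T(k,l)\,\rd k=l^2\uh(l)\,.
\]
Thus the two sides of $|f(k)|\le\int T(k,l)|f(l)|\,\rd l$ have the same finite integral against
$k^2\uh$, and they agree almost everywhere. It follows that $f$ has constant phase, and we may
take $f\ge0$. But then (\ref{markov}) gives $f(k_0)>0$, contradicting (\ref{norad}). \qed

The Fourier transform of $\sech^n$ is an $n$-fold convolution of log-concave functions, so it
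is log-concave. The concavity is strict because the transform is analytic and integrable.
Hence Theorem 5.2 applies at $\sigma=0$. It also applies at $\sigma=\frac6{25}$, that is,
$P=-\frac{13}6$. There $\frac{35}{24}\sech^4(5\xi/12)$ is a positive definite solution, so it is
the ground state by Proposition 2.2.

\subsection{Continuation along the family}

Let $\Sigma$ be the set of $\sigma\in[0,1]$ for which $D(\cdot,\sigma)$ has a zero on
$\ri\R\setminus\{0\}$.

\head{Theorem 5.3.} {\it The set $\Sigma$ is finite, and contains neither $0$ nor $\frac6{25}$.
For $\sigma\in[0,1]\setminus\Sigma$ the only zero of $D$ in ${\rm Re}\,\lambda\ge0$ is the double
zero at the origin.}

\head{Proof.} Only finiteness remains to be shown. The zeros of $D$ are uniformly bounded.
By Proposition 5.1 and Hurwitz's theorem, nonzero zeros stay away from the origin. So
$\Sigma$ is closed. Suppose it is infinite, and let $\sigma_0$ be its smallest accumulation
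point. Then $\sigma_0>0$, since $0\notin\Sigma$.

There are zeros $\lambda_n\in\ri\R$ at parameters $\sigma_n\to\sigma_0$, with
$\sigma_n\ne\sigma_0$ and $\lambda_n\to\lambda_0\ne0$. After passing to a subsequence they lie on
a single Puiseux branch of $D=0$,
\[
\sigma=\sigma_0\pm t^q\,,\qquad\lambda=\sum_{j\ge0}d_jt^j\,,
\]
at positive values $t_n\to0$. Hence all the $d_j$ are imaginary. With the minus sign, $\Sigma$
contains an interval to the left of $\sigma_0$, which contradicts the choice of $\sigma_0$.

With the plus sign, suppose there is a first index $j$, not divisible by $q$, with $d_j\ne0$.
Take $t=r\re^{\pm\ri\pi/q}$, so that $\sigma=\sigma_0-r^q$. Then
\[
{\rm Re}\,\lambda=\mp({\rm Im}\,d_j)\sin(\pi j/q)\,r^j+o(r^j)\,.
\]
This is positive for one choice of sign, contrary to Proposition 5.1. So $\lambda$ is a power
series in $\sigma-\sigma_0$ with imaginary coefficients. Again $\Sigma$ contains an interval to
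the left of $\sigma_0$, a contradiction. \qed

\section{Asymptotic stability}\label{sec-asymp}

Following \textsc{Mizumachi}~\cite{miz} and \textsc{Mizumachi \& Tzvetkov}~\cite{mt}, the
perturbation is split into a small solution of the full equation and a remainder in
$L^2_\alpha$. In this way no weight is imposed on the initial data.

\head{Theorem 6.1.} {\it Let $\sigma\in(0,1]\setminus\Sigma$, with the scaling (\ref{scale}).
There are $\varepsilon_0,C>0$ with the following property. If $U$ solves (\ref{kaw}) and
$\varepsilon=\|U(\cdot,0)-u\|_{H^2}\le\varepsilon_0$, then there are a speed $c_+$ and a $C^1$
function $y(t)$ such that
\[
|c_+-1|+\sup_{t\ge0}\|U(\cdot+y(t),t)-u\|_{H^2}\le C\varepsilon\,,
\]
and, as $t\to+\infty$,}
\[
\dot y(t)\to c_+\,,\qquad
\|U(\cdot+y(t),t)-u_{c_+}\|_{L^2(-\ell,\infty)}\to0\quad\mbox{\it for every }\ell>0\,.
\]

\noindent{\bf Proof.} {\it The linear estimate.} By (\ref{damp}), on $L^2_\alpha$ we have
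$\|\re^{t\cL_0}\|\le\re^{-t/60}$ and $\|\re^{t\cL_0}\partial_\xi\|\le Ct^{-1/2}$. Also
$\re^{t\cL_0}\partial_\xi\,u$ is compact for $t>0$. Duhamel's formula then constructs
$\re^{t\cL}$, gives $\|\re^{t\cL}\partial_\xi\|\le Ct^{-1/2}$ for $t\le1$, and shows that
$\re^{t\cL}-\re^{t\cL_0}$ is compact. So the essential growth bound of $\re^{t\cL}$ is negative.
Such a semigroup decays exponentially on the spectral complement of its eigenvalues in
${\rm Re}\,\lambda\ge0$ \cite[\S V.3]{en}. Let $\mathbb P$ be the spectral projection onto
${\rm span}\{u',\partial_cu\}$. By Theorem 5.3 there is $\kappa>0$ with
\begin{equation}\label{decay}
\|\re^{t\cL}(1-\mathbb P)(f+h')\|_\alpha\le C\re^{-\kappa t}\big(\|f\|_\alpha+t^{-1/2}\|h\|_\alpha\big)\,.
\end{equation}
The projection is given by pairing with functions in the domain $H^5_{-\alpha}$ of the adjoint. In
particular $\mathbb P\partial_\xi$ is bounded.

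\medskip
\noindent{\it The splitting.} Let $V$ solve (\ref{kaw}) with initial value $U(\cdot,0)-u$.
The functional $\mathcal E(U)=\frac12\langle AU,U\rangle-\frac13\int U^3$ is conserved, so
$\|V\|_{H^2}\le C\varepsilon$ for all time. If $F_t=aF_{xxxxx}-bF_{xxx}-(pF)_x$, then for a smooth
bounded weight $\vartheta(x)$,
\begin{equation}\label{virial}
\frac{d}{dt}\int\vartheta F^2=\int\Big[-5a\vartheta'F_{xx}^2+(5a\vartheta'''-3b\vartheta')F_x^2
+\big(b\vartheta'''-a\vartheta^{(5)}+\vartheta'p-\vartheta p_x\big)F^2\Big].
\end{equation}
In the two uses below this extends from smooth data to $H^2$ by continuity of the flow.

First take $F=U-V$, $p=U+V$ and $\vartheta=\re^{2\alpha x}/(1+n^{-1}\re^{2\alpha x})$, as in
\textsc{Kato}~\cite{kato}. Here $|\vartheta^{(j)}|\le C\vartheta'\le C\vartheta$ for
$1\le j\le5$, uniformly in $n$. By interpolation the right-hand side of (\ref{virial}) is at most
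$C\int\vartheta F^2$. Since $F(\cdot,0)=u$, letting $n\to\infty$ shows that $U-V$ is locally bounded in
$L^2_\alpha$. By Duhamel's formula it is continuous in $L^2_\alpha$.

The implicit function theorem now gives $C^1$ functions $c(t)$ and $y(t)$, with $c(0)=1$ and
$y(0)=0$, such that
\[
U(\cdot+y,t)=u_c+v+w\,,\qquad w=V(\cdot+y,t)\,,\qquad\mathbb Pv=0\,,\qquad v(0)=0\,.
\]
This decomposition persists as long as
\begin{equation}\label{boot}
\|v\|_{H^2}+\|v\|_\alpha+|c-1|\le\delta\,,
\end{equation}
where $\delta$ is small and $\varepsilon\ll\delta$. Assume (\ref{boot}) on $[0,t_1]$. The constants below do not
depend on $t_1$, $\delta$ or $\varepsilon$. The remainder satisfies $v_t=\cL v+f+h'$, with
\[
f=(\dot y-c)u_c'-\dot c\,\partial_cu_c\,,\qquad
h=\big(\dot y-1-2(u_c-u)-v-2w\big)v-2u_cw\,.
\]
Let $\varphi=w\,\sech(\beta\xi)$, where $\beta\in(0,\alpha]$ is fixed below. Applying $\mathbb P$
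gives $\mathbb Pf=-\mathbb Ph'$, and hence
\begin{equation}\label{mod}
|\dot y-c|+|\dot c|+\|f\|_\alpha+\|h\|_\alpha\le C\delta\|v\|_\alpha+C\|\varphi\|_{L^2}\,.
\end{equation}
In particular $|\dot y-1|\le C\delta$.

\medskip
\noindent{\it The estimates.} Use (\ref{virial}) with $F=p=V$ and the moving weight
$\vartheta=1+\tanh\beta(x-y(t))$. The cubic terms combine to $\frac43\int\vartheta'V^3$, so
\[
\frac1\beta\frac d{dt}\int\vartheta V^2=-\frac1{2\pi}\int\Omega'|\widehat\varphi|^2\,\rd k
+O\big(\beta+|\dot y-1|+\varepsilon\big)\|\varphi\|_{H^2}^2\,.
\]
By (\ref{group}) and $a>0$, the first term controls $\|\varphi\|^2_{H^2}$. Fix $\beta$ small, and
then take $\delta$ small. Then
\begin{equation}\label{mono}
\frac d{dt}\int\vartheta V^2\le-C^{-1}\|\varphi\|_{L^2}^2\,,\qquad\mbox{and so}\qquad
\int_0^{t_1}\|\varphi\|_{L^2}^2\,\rd t\le C\varepsilon^2\,.
\end{equation}
By (\ref{decay}) and (\ref{mod}),
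\begin{equation}\label{duh}
\|v(t)\|_\alpha\le C\int_0^t\re^{-\kappa(t-r)}\big(1+(t-r)^{-1/2}\big)
\big(\delta\|v(r)\|_\alpha+\|\varphi(r)\|_{L^2}\big)\,\rd r\,.
\end{equation}
Young's inequality bounds $\|v\|_\alpha$ by $C\varepsilon$, in both $L^2(0,t_1)$ and $L^\infty(0,t_1)$.

With $z=v+w$, pairing the equation for $z$ with $u_c$ gives
\begin{equation}\label{speed}
\frac d{dt}\big[I(c)+\langle u_c,z\rangle\big]
=\dot c\,\langle\partial_cu_c,z\rangle-(\dot y-c)\langle u_c',z\rangle+\langle u_c',z^2\rangle\,.
\end{equation}
The right-hand side is $O(\|v\|_\alpha^2+\|\varphi\|_{L^2}^2)$, so its time integral is
$O(\varepsilon^2)$. By Theorem 4.1, $|c-1|\le C\varepsilon$. Finally, with $e=u_c-u+z$,
conservation of $\mathcal E$ gives
\[
\tfrac12\langle Ae,e\rangle=\int ue^2+\tfrac13\int e^3+O(\varepsilon^2)\,.
\]
Since $|u|\le C\re^{2\alpha\xi}$, the first integral is $O(\varepsilon^2)$. The second is
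$O(\delta)\|e\|_{L^2}^2$. So $\|e\|_{H^2}\le C\varepsilon$, and the left-hand side of (\ref{boot}) is
at most $C\varepsilon$. Hence all these estimates hold for every $t\ge0$.

\medskip
\noindent{\it Convergence.} The monotonicity in (\ref{mono}) remains valid when $y(t)$ is replaced by
$y(t)+\delta(t_1-t)$. Therefore
\[
\int(1+\tanh\beta\xi)\,w(\xi,t_1)^2\,\rd\xi\le
\int\big(1+\tanh\beta(x-\delta t_1)\big)V(x,0)^2\,\rd x\ \to\ 0\qquad\mbox{as }t_1\to\infty\,.
\]
So $w\to0$ in $L^2(-\ell,\infty)$, and $\varphi\to0$ in $L^2$. Then (\ref{duh}) gives
$\limsup\|v\|_\alpha\le C\delta\limsup\|v\|_\alpha$, so $\|v\|_\alpha\to0$. By (\ref{speed}),
$I(c(t))$ converges, and so $c(t)$ has a limit $c_+$. By (\ref{mod}), $\dot y\to c_+$. \qed

\section{Concluding remarks}\label{sec-cr}

Two questions are left open. The first is the range $1<P<2$, where the wave turns into a
modulated wave packet. The estimate in Theorem 3.2 has little room to spare at $P=1$. As $P\to2$
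further eigenvalues of $K$ are expected to approach $\pm\frac12$, so $\Tr K^2$ alone is unlikely
to isolate the relevant one. For $P\ge\sqrt{20}/3$ the function $\Omega'$ is no longer positive,
and asymptotic stability cannot be approached with a one-sided weight.

The second is whether the finite set $\Sigma$ is empty. It plays no role in
Theorem 4.1, Corollary 4.2 or Proposition 5.1. By Theorem 5.2, a value of $P$ can be removed from it
by showing that $\uh$ is strictly log-concave. The proof of that theorem uses
the equation mainly through (\ref{conv}) and the monotonicity of $km(k)$, so it should also be
useful for other equations of KdV type with quadratic nonlinearity.

\end{document}
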